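# The sharp tail threshold for a phase transition in the renewal contact process

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the renewal contact process on $\mathbb Z^d$, recoveries follow independent renewal processes with interarrival law $\mu$. Fontes, Mountford, Ungaretti and Vares raised the question whether the critical infection rate $\lambda_c$ is positive exactly when $\mu$ has finite mean. We prove that a finite mean is necessary, with no regularity assumption, and that it is not sufficient. We then locate the true boundary. If $\mu(t,\infty)\asymp t^{-1}e^{-\theta\sqrt{\log t}}$, then $\lambda_c>0$ if and only if $\theta\ge\sqrt{8d\log 2}$. Inside the critical window, $\lambda_c>0$ if and only if an explicit second-order linear differential equation is non-oscillatory.

## 1. Introduction

Let $\mu$ be a probability measure on $(0,\infty)$, let $X\sim\mu$, and write $\bar F(t)=P(X>t)$. Each site $x\in\mathbb Z^d$ carries recovery *marks* at the times $S_{x,k}=X_{x,1}+\dots+X_{x,k}$, $k\ge1$, where the $X_{x,i}$ have law $\mu$. Each ordered pair of neighbours carries a rate-$\lambda$ Poisson process of *arrows*. All of these objects are independent.

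A *path* is a right-continuous map $\gamma:[s,t]\to\mathbb Z^d$ with finitely many jumps, all along arrows, such that no point $(\gamma(u),u)$ is a mark. The infection *survives* if for every $t$ there is a path from $(0,0)$ to $\mathbb Z^d\times\{t\}$. Set
$$\lambda_c=\inf\{\lambda>0:\ P(\text{survival})>0\}.$$
The basic question is for which $\mu$ there is a subcritical phase, that is, $\lambda_c>0$.

### Previous results

*Survival.* Fontes, Marchetti, Mountford and Vares [3] introduced the model. They proved $\lambda_c=0$ when $\bar F(t)\ge t^{-\alpha}$ for some $\alpha<1$ and all large $t$, under further regularity conditions. Fontes, Mountford, Ungaretti and Vares [4] added an example attracted to a stable law of index 1. All of these laws have infinite mean.

*Extinction.* Fontes, Mountford and Vares [5] proved $\lambda_c>0$ when $EX^2<\infty$. For $d=1$ and a decreasing hazard rate they needed only a moment of order greater than 1. The best result is [4, Theorem 1.1]: $\lambda_c>0$ if
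$$E\big[X\exp(\theta\sqrt{\log_+X})\big]<\infty \tag{1}$$
for some $\theta>4\sqrt{d\log2}$. In [8] this theorem is quoted with $\theta>\sqrt{8d\log 2}$, whereas the final version of [4] has the larger constant. Our extinction result goes beyond both statements.

*The open problem.* The authors of [4] write: "One may be tempted to conjecture that $\lambda_c(\mu)>0$ is equivalent to $\mu$ having a finite first moment. Up until now we have not been able to find a counter-example to this statement." Santos and Vares [9] also point out the remaining gap. Their paper and the recent paper [1] treat the separate question of whether $\lambda_c<\infty$. To my knowledge, both directions of the conjecture were open.

### New results

**Theorem 1.** *Let $d\ge1$ and let $\mu$ be arbitrary. If $\lambda_c>0$, then $EX<\infty$. Moreover, there are $C<\infty$ and positive numbers $(t_j)_{j\ge3}$ with $t_{j+1}\ge2t_j$ and*
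$$2^{dj}\,t_{j+1}\bar F(t_j)\le Cj^{2d+1}. \tag{2}$$

Put $\theta_d=\sqrt{8d\log2}$. Call a $C^1$ function $Q$ on a half-line *admissible* if $Q(\tau)\asymp\tau^{-2}$ and $Q'(\tau)=O(\tau^{-2})$ as $\tau\to\infty$. Here $\asymp$ means that the ratio lies between two positive constants. Define
$$\Psi_Q(t)=\frac1t\exp\Big\{-\theta_d\sqrt{\log t}\,\big(1-Q(\log\log t)\big)\Big\},$$
and consider the equation
$$z''+\tfrac12Q(\tau)z=0. \tag{3}$$
It is *non-oscillatory* if its nonzero solutions have no large zeros, and *oscillatory* otherwise.

**Theorem 2.** *Let $d\ge1$ and let $Q$ be admissible.*

*(a) If (3) is non-oscillatory and $\bar F=O(\Psi_Q)$, then $\lambda_c>0$.*

*(b) If (3) is oscillatory and $\Psi_Q=O(\bar F)$, then $\lambda_c=0$.*

Each part assumes only a one-sided bound on the tail of $\mu$.

**Corollary 3.**

*(i) Let $\theta>0$ and $\kappa\in\mathbb R$, and suppose that*
$$\bar F(t)\asymp\frac1t\exp\Big\{-\theta\sqrt{\log t}\,\Big(1-\frac{\kappa}{(\log\log t)^2}\Big)\Big\}.$$
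*Then $\lambda_c>0$ if and only if either $\theta>\theta_d$, or $\theta=\theta_d$ and $\kappa\le\frac12$.*

*(ii) There are laws with finite mean and $\lambda_c=0$ in every dimension. Any law with $\bar F(t)\asymp t^{-1}(\log t)^{-p}$, $p>1$, is an example.*

*(iii) Condition (1) is sufficient for $\lambda_c>0$ if and only if $\theta\ge\theta_d$.*

*(iv) For every $d$ there is a law with $\lambda_c>0$ on $\mathbb Z^d$ and $\lambda_c=0$ on $\mathbb Z^{d+1}$.*

*Proof.* For $Q=\kappa\tau^{-2}$ with $\kappa>0$, equation (3) is Euler's equation. It is non-oscillatory exactly when $\kappa\le\frac12$. The remaining cases of (i), and also (ii), follow by comparing $\bar F$ with $\Psi_Q$ for $\kappa=\frac12$ or $\kappa=1$.

If (1) holds with $\theta\ge\theta_d$, Markov's inequality gives $\bar F=O(\Psi_Q)$ for $\kappa=\frac12$. If $\theta<\theta_d$, a law with tail $t^{-1}e^{-\theta'\sqrt{\log t}}$, where $\max(\theta,0)<\theta'<\theta_d$, satisfies (1) and has $\lambda_c=0$. This proves (iii). For (iv), take $\theta=\theta_d$ and $\kappa=0$ in (i). ∎

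We do not classify all finite-mean laws whose tails keep crossing the critical window. For these, Theorem 1 is a necessary condition and Proposition 9 below is a sufficient one.

### Method

Our setting resembles the mean-field epidemic model of Guérin and Zotsa-Ngoufack [6] in two respects. First, a non-Markovian individual becomes Markovian once it is given an age and a trait, the trait being drawn at the start of each cycle. Second, when exposures are rare, only the time average of the individual's susceptibility enters the threshold. For renewal vaccination they compute this average as a renewal–reward ratio.

Here the trait of a site is the full length of its current gap between marks. We regard a site as susceptible at scale $T$ when it can hold the infection for time $T$. The corresponding renewal–reward ratio is
$$h(T)=\frac{T\bar F(T)}{m(T)},\qquad m(T)=E\min(X,T)=\int_0^T\bar F(s)\,ds.$$

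We use this ratio at every scale. Suppose that a lasting source infects a lasting target at distance $2^j$ within time $T_j$. To double the distance, wait until one of roughly $2^{dj}$ intermediate sites becomes susceptible at scale $T_j$, and use it as a relay. This suggests
$$T_{j+1}\approx\frac{T_j}{2^{dj}h(T_j)}.$$
If $h(T)\approx e^{-\theta\sqrt{\log T}}$, the ansatz $\log T_j=a^2j^2$ gives $2a^2-\theta a+d\log2=0$. This has a positive root exactly when $\theta\ge\theta_d$.

Sections 3 and 4 prove the two sides of this recursion, up to powers of $j$. Section 5 analyses it. Apart from textbook facts, the only result used without proof is a standard theorem on dependent oriented percolation, stated in Section 3.

## 2. Renewal estimates

Let $r_x(s)>0$ be the time from $s$ to the first mark at $x$ strictly after $s$. This is the trait minus the age. Let $\mathcal F_s$ be generated by the arrows up to time $s$ and, at each site, the marks up to and including the first one after $s$.

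For $r\in(0,\infty)^{\mathbb Z^d}$, let $P_r$ be the law under which the marks at $x$ are $r_x+S_{x,k}$, $k\ge0$, with $S_{x,0}=0$. We have the following **Markov property**: given $\mathcal F_s$, the configuration after time $s$, shifted back by $s$, has law $P_{r(s)}$. In particular, distinct sites remain conditionally independent.

For the rest of this section we consider one site and drop the index $x$. Note that $h\le1$ and that $h(t)/t$ is nonincreasing.

Let $U=\sum_{k\ge0}P(S_k\in\cdot)$ be the renewal measure. The stopping time $N=\min\{k:S_k\ge L\}$ has mean $U([0,L))$, and $L\le\sum_{i\le N}\min(X_i,L)\le2L$. Wald's identity gives
$$\frac L{m(L)}\le U([0,L))\le\frac{2L}{m(L)}. \tag{4}$$
Every half-open interval of length $L$ has $U$-measure at most $U([0,L))$, as one sees by restarting at the first renewal in it. Decomposing at the last renewal in $[0,t]$ gives
$$P(r(t)>w)=\int_{[0,t]}\bar F(t-s+w)\,U(ds). \tag{5}$$

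**Lemma 4.** *If $r\le L$, then $P_r(\text{no mark in }[2L,3L])\ge h(3L)/3$.*

*Proof.* The events $\{S_k<L,\ X_{k+1}>3L\}$, $k\ge0$, are disjoint. Each implies that there is no mark in $[2L,3L]$. By (4), their total probability is at least $L\bar F(3L)/m(L)\ge h(3L)/3$. ∎

For irregular $\mu$, most sites might end their long gaps at nearly the same time. To exclude this, call $L>0$ *regular* if
$$P(L<r(t)\le3L)\le\tfrac{23}{24}\quad\text{for all }t\ge0.$$

**Lemma 5.**

*(a) If $h(L)\le\frac18$, then $L$ is regular.*

*(b) If $h>\frac18$ on $[L,\infty)$, then $L$ is regular.*

*(c) If $L$ is regular and $t\ge2L$, then $P(\text{no mark in }[t,t+L])\ge h(3L)/72$.*

*Proof.* (a) If $L<r(t)\le3L$, then a gap longer than $L$ ends in $(t+L,t+3L]$. By (4), the expected number of such gaps is
$$\int_{(L,\infty)}U\big((t+L-x,\,t+3L-x]\big)\,\mu(dx)\le\bar F(L)\,\frac{4L}{m(L)}=4h(L)\le\tfrac12.$$

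(b) For $v\ge L$ we have $\bar F(3v)\ge m(3v)/(24v)\ge\bar F(v)/24$. Hence $\bar F(u+3L)\ge\bar F(3(u+L))\ge\bar F(u+L)/24$ for all $u\ge0$. By (5), $P(r(t)>3L)\ge P(r(t)>L)/24$, and the claim follows.

(c) With probability at least $1/24$, either $r(t-2L)>3L$ or $r(t-2L)\le L$. In the first case there is no mark in $[t,t+L]$. In the second case apply the Markov property and Lemma 4. ∎

## 3. Survival: proof of Theorem 1

Theorem 1 is trivial if $\mu$ has bounded support. So assume in this section that $h>0$ everywhere, and fix $\lambda>0$. Distances are measured in the $\ell^\infty$ norm, and $B(x,n)$ is the closed ball in $\mathbb Z^d$.

Define the *link event* $\mathcal L_n(x,y;[s,t])$ as follows: after all marks at $x$ and $y$ are erased, there is a path from $(x,s)$ to $(y,t)$ inside $B(x,2n)$. This event is increasing in $n$. It is also increasing in the time interval, because the path may wait at $x$ and at $y$.

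For an integer $n\ge1$, call $(n,T)$ *good* if
$$P_r\big(\mathcal L_n(x,y;[0,T])\big)\ge\tfrac12\quad\text{for all }r\text{ and all }x,y\text{ with }|x-y|\le n.$$
The Markov property lets us repeat attempts. If $P_r(\mathcal L_n(x,y;[0,T]))\ge p$ for all $r$, then
$$P_r\big(\mathcal L_n(x,y;[0,T'])\big)\ge1-(1-p)^{\lfloor T'/T\rfloor}\quad\text{for all }r\text{ and }T'\ge T. \tag{6}$$
In particular, a good pair stays good when $T$ is increased.

**Lemma 6.** *For every $n$ there is a $T$ such that $(n,T)$ is good.*

*Proof.* Join $x$ to $y$ by a self-avoiding lattice route of at most $dn$ steps inside $B(x,n)$. With $P_r$-probability at least $\bar F(1)^{dn}$, no interior site $z$ of the route has a mark in $[0,1]$ other than possibly $r_z$. Some deterministic open subinterval of $[0,1]$ of length $1/(dn)$ contains none of these $r_z$. Independently of the marks, arrows along the route occur in the right order in that subinterval with probability bounded below in terms of $\lambda,d,n$. Now use (6). ∎

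**Lemma 7 (relay).** *Suppose that $(n,T)$ is good, that $n'$ is an integer with $\frac32n\le n'\le2n$, and that*
$$0<q\le\tfrac13(2n-n'+1)^d\,h(6T).$$
*Then $\big(n',\,6T(17+16/q)\big)$ is good.*

*Proof.* It suffices to treat $n<|x-y|\le n'$. The set $Z=B(x,n)\cap B(y,n)$ then contains neither $x$ nor $y$, and $|Z|\ge(2n-n'+1)^d$.

Fix $r$. For $z\in Z$, put $s_z=0$ if $r_z>2T$, and $s_z=4T$ otherwise. Define
$$G_z=\{\text{no mark at }z\text{ in }[s_z,s_z+2T]\},$$
$$E_z=\mathcal L_n(x,z;[s_z,s_z+T])\cap\mathcal L_n(z,y;[s_z+T,s_z+2T]).$$
The events $G_z$ are independent, and Lemma 4 gives $g:=\sum_zP_r(G_z)\ge q$. The Markov property gives $P_r(E_z)\ge\frac14$. The event $E_z$ does not involve the marks at $z$, so it is independent of $G_z$.

Hence $Y=\sum_z\mathbf 1_{G_z\cap E_z}$ satisfies
$$E_rY\ge g/4,\qquad E_rY^2\le E_r\Big(\sum_z\mathbf 1_{G_z}\Big)^2\le g+g^2.$$
By the Cauchy–Schwarz inequality, $P_r(Y>0)\ge(16+16/q)^{-1}$.

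On $G_z\cap E_z$ the two paths can be concatenated, and the result meets no mark at a site other than $x$ and $y$. It stays in $B(x,3n)\subset B(x,2n')$. Thus $Y>0$ implies $\mathcal L_{n'}(x,y;[0,6T])$. The bound is uniform in $r$, so (6) and $1-e^{-1}>\frac12$ finish the proof. ∎

We use the following consequence of the contour argument [2, Theorem 4.1].

> For each $M$ there is $\eta>0$ with the following property. Let the points of $\{(i,k)\in\mathbb Z\times\mathbb Z_{\ge0}:i+k\text{ even}\}$ be randomly open or closed. Suppose that every finite set $\mathcal A$ of points at mutual $\ell^\infty$ distances greater than $M$ is entirely closed with probability at most $\eta^{|\mathcal A|}$. Then with positive probability there is an infinite open sequence $(i_k,k)_{k\ge0}$ with $i_0=0$ and $|i_{k+1}-i_k|=1$.

**Proposition 8.** *There is $K=K(d)\ge1$ with the following property. If $(n,T)$ is good, $L$ is regular, $L\ge KT\log(2n)$ and $n^dh(3L)\ge K$, then the infection survives with positive probability.*

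*Proof.* Condition throughout on the event that the origin has no mark in $[0,3L]$. This event has positive probability and lies in $\mathcal F_0$. It does not affect the other sites or the arrows.

Let $\ell=\lceil n/2\rceil$, $V_i=i\ell e_1+\{0,\dots,\ell-1\}^d$ and $s_k=(2+k/2)L$. Sites in adjacent boxes are at distance at most $2\ell-1\le n$. Declare $(i,k)$ open if both of the following hold.

- **(A)** Some site of $V_i$ has no mark in $[s_k,s_{k+2}]$.
- **(B)** $\mathcal L_n(x,y;[s_{k+1},s_{k+2}])$ occurs for all $x\in V_i$ and $y\in V_{i-1}\cup V_{i+1}$.

Given an infinite open sequence, choose $x_k\in V_{i_k}$ as in (A), with $x_0=0$. Neither $x_k$ nor $x_{k+1}$ has a mark in $[s_{k+1},s_{k+2}]$. So (B) gives a genuine path from $(x_k,s_{k+1})$ to $(x_{k+1},s_{k+2})$, and the infection survives.

It remains to check the hypothesis of the percolation theorem, with $M=8$. Fix $\varepsilon\in(0,1)$ and a finite set $\mathcal A$ with mutual distances greater than 8.

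*Failure of (A).* The windows $[s_k,s_{k+2}]$ have length $L$ and start at time $2L$ or later. Within one column of $\mathcal A$ they are more than $2L$ apart. Put $\alpha=h(3L)/72$. A site $z\ne0$ has a mark in each of $l$ such windows with probability at most $(1-\alpha)^l$. To see this, restart its renewal process at its first mark in each window and apply Lemma 5(c). (Regeneration along columns is used similarly in [1].) Since sites are independent,
$$P(\text{(A) fails on all of }\mathcal A)\le(1-\alpha)^{(\ell^d-1)|\mathcal A|}\le\varepsilon^{|\mathcal A|}$$
for large $K$, because $\alpha(\ell^d-1)\ge K/(72\cdot2^d)-1$.

*Failure of (B).* By (6), given $\mathcal F_{s_{k+1}}$, condition (B) fails at $(i,k)$ with probability at most $2n^{2d}2^{-\lfloor L/(2T)\rfloor}$. For large $K$ this is at most $\varepsilon$, uniformly in $n$.

The condition is $\mathcal F_{s_{k+2}}$-measurable. It involves only sites whose first coordinate lies in $[(i-4)\ell,(i+5)\ell)$. So failures within one row of $\mathcal A$ are conditionally independent. Conditioning row by row gives
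$$P(\text{(B) fails on all of }\mathcal A)\le\varepsilon^{|\mathcal A|}.$$

If $\mathcal A$ is entirely closed, then (A) fails on some subset and (B) fails on its complement. One of these two sets has at least $|\mathcal A|/2$ points. So $\mathcal A$ is entirely closed with probability at most $(2\sqrt\varepsilon)^{|\mathcal A|}$. Choose $\varepsilon$ with $2\sqrt\varepsilon\le\eta$. ∎

*Proof of Theorem 1.* Fix $0<\lambda<\lambda_c$, so that the hypotheses of Proposition 8 never all hold.

**Step 1: all large $L$ are regular.** Fix $n$ with $n^d\ge24K$. By Lemma 6 and Proposition 8, there is $L_*$ such that
$$L\ge L_*\text{ and }L\text{ regular}\quad\Longrightarrow\quad h(3L)<\tfrac1{24}. \tag{7}$$
By Lemma 5(b) and (7), we cannot have $h>\frac18$ on all of $[L_*,\infty)$. So $h(L_0)\le\frac18$ for some $L_0\ge L_*$.

Lemma 5(a), (7) and induction give $h(3^kL_0)<\frac1{24}$ for all $k\ge1$. Since $h(t)/t$ is nonincreasing, $h\le\frac18$ on $[3L_0,\infty)$. Hence every $L\ge3L_0$ is regular.

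**Step 2: the recursion.** Put $n_3=8$ and $n_{j+1}=2n_j-\lfloor n_j/j^2\rfloor$. Then $\frac32n_j\le n_{j+1}\le2n_j$. Also $2^{j-1}\le n_j\le2^j$, because $\prod_{j\ge3}(1-\frac1{2j^2})\ge\frac12$. In particular $\log(2n_j)\le j$.

We construct $t_j\ge9L_0$ such that $(n_j,\,t_j/(3Kj))$ is good. Lemma 6 provides $t_3$. Given $t_j$, Proposition 8 with $L=t_j/3$ forces $n_j^dh(t_j)<K$. Therefore
$$q_j:=\tfrac13(n_j/j^2)^d\,h(t_j)\in(0,K).$$
The pair $(n_j,t_j/6)$ is good, and $2n_j-n_{j+1}+1\ge n_j/j^2$. By Lemma 7 we may take
$$t_{j+1}=3K(j+1)(17+16/q_j)\,t_j.$$
Then $2t_j\le t_{j+1}\le Cj\,t_j/q_j$. By the definitions of $q_j$ and $h$,
$$t_{j+1}\bar F(t_j)\le C'j^{2d+1}2^{-dj}\,m(t_j). \tag{8}$$

**Step 3: the mean is finite.** By (8),
$$m(t_{j+1})\le m(t_j)+t_{j+1}\bar F(t_j)\le m(t_j)\big(1+C'j^{2d+1}2^{-dj}\big).$$
The infinite product converges, so $EX=\lim_jm(t_j)<\infty$. Now (8) gives (2). ∎

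## 4. Extinction

Let $H(w)=\sup_{t\ge0}P(r_0(t)>w)$. This function is nonincreasing. Splitting the integral in (5) into unit intervals gives
$$H(w)\le U([0,1))\Big(\bar F(w)+\int_w^\infty\bar F(s)\,ds\Big). \tag{9}$$

**Proposition 9.** *Suppose that positive numbers $T_j$, defined for large $j$, satisfy*
$$\frac1j\log\frac{T_{j+1}}{T_j}\to\beta\in(0,\infty),\qquad j^5\,2^{dj}H(T_{j-2})\,\frac{T_{j+1}}{T_j}\to0. \tag{10}$$
*Then $\lambda_c>0$.*

The framework of spatial and temporal crossings, estimated uniformly over starting times, comes from [4]. We add two things. We control the *rate* of spatial crossings in windows of every length. We also show that a slow crossing requires both a long gap and a crossing independent of that gap.

### Crossings

Let $\mathcal P$ be the family of laws under which the marks at $x$ are $\sigma_x+S_{x,k}$, $k\ge1$, with deterministic $\sigma_x\le0$. We look only at nonnegative times. The family contains $P$, and it is preserved by moving the time origin forward.

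Let $j\ge1$. A *$j$-cube* is a set $2^jv+\{0,\dots,3\cdot2^j-1\}^d$ with $v\in\mathbb Z^d$. A path is a *$j$-crossing* if one of its coordinates takes every value in some dyadic interval $\{2^jk,\dots,2^j(k+1)-1\}$. Taking suprema over laws $\hat P\in\mathcal P$ and $j$-cubes $\Lambda$, set
$$\varphi_j(T)=\sup\hat P(\text{there is a }j\text{-crossing in }\Lambda\times[0,T]),$$
$$\chi_j(T)=\sup\hat P(\text{there is a path }[0,T]\to\Lambda).$$
These bounds also apply to later time windows of length $T$. The function $\chi_j$ is nonincreasing.

**Covering.** Any $2^{j+1}-1$ consecutive integers contain a dyadic interval of length $2^j$. Stop a path when it first becomes a $j$-crossing, if it ever does. Each coordinate of the stopped path then takes at most $2^{j+1}-1$ values. So the stopped path lies in the $j$-cube with $v_i=\lfloor2^{-j}\min\gamma_i\rfloor$.

For paths in a given $(j+1)$-cube there are at most $6^d$ possible such cubes. For paths starting at the origin there are at most $3^d$. Consequently, for all $T$,
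$$\chi_{j+1}(T)\le6^d\big(\varphi_j(T)+\chi_j(T)\big),\qquad P(\text{survival})\le3^d\big(\varphi_j(T)+\chi_j(T)\big). \tag{11}$$

**Lemma 10.** *Let $\Lambda$ be a $j$-cube, and suppose that $\chi_j(w)\le e^{-1}$. Let $s\ge0$, let $M\ge1$ be an integer, and put*
$$D_z=\{r_z(s+2iw)>w\text{ for some }0\le i<M\}.$$
*For every $\hat P\in\mathcal P$ we have $\hat P(D_z)\le MH(w)$ and*
$$\hat P\big(\text{there is a path }[s,s+2Mw]\to\Lambda,\text{ and no }D_z\text{ with }z\in\Lambda\text{ occurs}\big)\le e^{-M}.$$

*Proof.* The first bound is a union bound.

Let $A_i$ be the event that $r_z(s+2iw)\le w$ for all $z\in\Lambda$ and that there is a path $[s+(2i+1)w,\,s+(2i+2)w]\to\Lambda$. Then $A_i\in\mathcal F_{s+(2i+2)w}$.

Condition on $\mathcal F_{s+2iw}$, and suppose that the first requirement holds. Every renewal process in $\Lambda$ then restarts at a known time no later than $s+(2i+1)w$. Seen from time $s+(2i+1)w$, the configuration in $\Lambda$ has a law from $\mathcal P$, apart from possible extra marks at the initial time. Extra marks only remove paths. So $\hat P(A_i\mid\mathcal F_{s+2iw})\le e^{-1}$, and $\hat P(\bigcap_{i<M}A_i)\le e^{-M}$. ∎

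### Proof of Proposition 9

We prove by induction on $j\ge j_0$ that
$$\varphi_j(T)\le T/T_j\ \text{ for all }T>0,\qquad\chi_j(T_{j-3})\le e^{-1}. \tag{$I_j$}$$
Below, $C$ depends only on $d$, and "large $j$" does not depend on $\lambda$. We first show that $(I_j)$ implies $(I_{j+1})$ for large $j$.

**Step 1: temporal crossings.** For large $j$ we have $2jT_{j-3}\le T_{j-2}$. Lemma 10 with $w=T_{j-3}$ and $M=j$ gives
$$\varphi_j(T_{j-2})+\chi_j(T_{j-2})\le\delta_j:=\frac{T_{j-2}}{T_j}+e^{-j}+3^dj\,2^{dj}H(T_{j-3}). \tag{12}$$
By (10), $\delta_j\to0$. So (11) gives $\chi_{j+1}(T_{j-2})\le e^{-1}$ for large $j$.

**Step 2: splitting a spatial crossing.** Fix a $(j+1)$-cube $\Lambda$ and $\hat P\in\mathcal P$. In each coordinate direction, $\Lambda$ consists of three dyadic slabs of width $2^{j+1}$. Split each slab into two disjoint halves $\Lambda^-$ and $\Lambda^+$ of width $2^j$. This gives $3d$ pairs of halves.

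For a time interval $J$, let $\mathcal C(\Lambda^\pm,J)$ be the event that there is a $j$-crossing in $\Lambda^\pm\times J$. It depends only on the marks and arrows inside $\Lambda^\pm$. By covering and $(I_j)$,
$$\hat P\big(\mathcal C(\Lambda^\pm,J)\big)\le6^d|J|/T_j. \tag{13}$$

A $(j+1)$-crossing in $\Lambda\times J$ crosses one of the slabs. It therefore contains a face-to-face subpath inside each half of that slab. So $\mathcal C(\Lambda^-,J)\cap\mathcal C(\Lambda^+,J)$ occurs for one of the $3d$ pairs. By independence,
$$\hat P\big(\text{there is a }(j+1)\text{-crossing in }\Lambda\times J\big)\le C|J|^2/T_j^2. \tag{14}$$

We now bound the probability of a $(j+1)$-crossing in $\Lambda\times[0,T]$. We may assume that $T\le T_{j+1}$, since otherwise the required bound exceeds 1. Put $M=j^3$ and $\ell_0=2MT_{j-2}$.

**Step 3: fast crossings.** Consider crossings of duration less than $2\ell_0$. If $T\le\ell_0$, apply (14) with $J=[0,T]$. Otherwise, each such crossing lies in one of at most $2T/\ell_0$ windows $[i\ell_0,(i+3)\ell_0]$, and we apply (14) to each window. In both cases the probability is at most
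$$CT\ell_0/T_j^2. \tag{15}$$

**Step 4: slow crossings.** Every other crossing has duration in $[2\ell,4\ell)$ for some $\ell=2^k\ell_0\le T$ with $k\ge0$. It starts in $[i\ell,(i+1)\ell)$ for one of at most $T/\ell$ values of $i$. Its time interval then contains $I=[(i+1)\ell,(i+2)\ell]$ and is contained in $J=[i\ell,(i+5)\ell]$.

Fix $\ell$ and $i$. Apply Lemma 10 at level $j+1$ to the interval $I$, with $w=\ell/(2M)\ge T_{j-2}$. This is allowed by Step 1. Outside an event of probability at most $e^{-M}$, such a crossing forces $D_z$ for some $z\in\Lambda$.

The crossing also forces $\mathcal C(\Lambda^-,J)$ and $\mathcal C(\Lambda^+,J)$ for some pair of halves. At least one of these two halves does not contain $z$. Its crossing event is independent of $D_z$, because $D_z$ depends only on the marks at $z$.

Sum over $z$ and over the $3d$ pairs, and use (13). The probability for the given $\ell$ and $i$ is at most
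$$e^{-M}+C\,2^{dj}\,MH(T_{j-2})\,\ell/T_j.$$
Since $\log T_{j+1}=O(j^2)$, there are $O(j^2)$ values of $\ell$. Summing over $i$ and $\ell$, slow crossings have probability at most
$$2Te^{-j^3}+O(j^5)\,2^{dj}H(T_{j-2})\,T/T_j. \tag{16}$$

**Step 5: closing the induction.** By (15) and (16), uniformly in $0<T\le T_{j+1}$,
$$\frac{T_{j+1}}T\varphi_{j+1}(T)\le Cj^3\,\frac{T_{j-2}T_{j+1}}{T_j^2}+2T_{j+1}e^{-j^3}+O(j^5)\,2^{dj}H(T_{j-2})\frac{T_{j+1}}{T_j}.$$
By (10), $T_{j-2}T_{j+1}/T_j^2=e^{-\beta j+o(j)}$, and all three terms tend to zero. So $(I_{j+1})$ holds for large $j$.

**Step 6: starting the induction.** Fix $j_0$ so large that the preceding steps apply for all $j\ge j_0$, and that $3^d2^{dj_0}H(T_{j_0-3})\le\frac1{2e}$.

A $j_0$-cube contains an arrow during $[0,T]$ with probability at most $2d\,3^d2^{dj_0}\lambda T$. Without arrows there is no $j_0$-crossing, and every path stays at one site. Hence $(I_{j_0})$ holds for all sufficiently small $\lambda>0$.

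For these $\lambda$, $(I_j)$ holds for all $j\ge j_0$. By (11) and (12), $P(\text{survival})\le3^d\delta_j\to0$. ∎

## 5. The critical window: proof of Theorem 2

Put $a=\theta_d/4$, so that $2a^2=d\log2$. Let
$$f(u)=4a\sqrt u\,\big(1-Q(\log u)\big).$$
Then $\Psi_Q(t)=e^{-f(\log t)}/t$, and admissibility gives
$$f'(u)=\frac{2a+o(1)}{\sqrt u}. \tag{17}$$

Write $\mathcal R[v]=v'+v^2+Q/2$. The link between this Riccati expression and oscillation is classical; see [7, Chapter XI]. We need a version that tolerates errors of order $\tau^{-3}$.

**Lemma 11.**

*(a) Suppose that a positive, locally Lipschitz function $v$ satisfies $\mathcal R[v]\le A\tau^{-3}$ almost everywhere on a half-line, for some $A$. Then (3) is non-oscillatory.*

*(b) Suppose that (3) is non-oscillatory. Then for every $A$ there is a $C^1$ function $v$ such that, for large $\tau$,*
$$0<v\le\tau^{-1},\qquad|v'|\le C_0\tau^{-2},\qquad\mathcal R[v]\le-A\tau^{-3}.$$
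*The constant $C_0$ depends only on $Q$.*

*Proof.* Suppose that $v_0>0$ and $\mathcal R[v_0]\le A_0\tau^{-3}$. Since $Q\asymp\tau^{-2}$, there is $c>0$ such that eventually
$$(1/v_0)'\ge1+\frac c{(\tau v_0)^2}.$$
This first gives $\tau v_0\le2$ eventually. It then gives $(1/v_0)'\ge1+c/4$, so that $\tau v_0\le1-\varepsilon$ eventually, for some $\varepsilon>0$. For $B>0$ and large $\tau$ it follows that
$$\mathcal R[v_0+B\tau^{-2}]=\mathcal R[v_0]-2B(1-\tau v_0)\tau^{-3}+B^2\tau^{-4}\le(A_0-\varepsilon B)\tau^{-3}. \tag{18}$$

(a) By (18) we may assume that $\mathcal R[v]\le0$ on a half-line. Suppose that a solution $z$ of (3) vanishes at two points of this half-line. Integrating between them gives
$$0=\int\big(z'^2-\tfrac12Qz^2\big)\ge\int\big(z'^2+(v'+v^2)z^2\big)=\int(z'-vz)^2.$$
So $z'=vz$ there, and hence $z\equiv0$.

(b) Take an eventually positive solution $z$. It is eventually strictly concave, so $z'>0$ eventually. Then $v_0=z'/z$ is positive and $\mathcal R[v_0]=0$. Take $v=v_0+B\tau^{-2}$ with $B$ large, and use (18). The bounds on $v$ and $v'$ follow from $\tau v_0\le1-\varepsilon$ and $v_0'=-v_0^2-Q/2$. ∎

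In both parts of the proof below, $x$ is a large real variable and $\tau=2\log(ax)$.

*Proof of Theorem 2(a).* By (17), $-(\sqrt u\,e^{-f(u)})'\ge ae^{-f(u)}$ for large $u$. So (9) and $\bar F=O(\Psi_Q)$ give
$$H(e^u)\le C\sqrt u\,e^{-f(u)}. \tag{19}$$

Take $v$ from Lemma 11(b), and put
$$w(x)=2v(\tau),\qquad u(x)=a^2x^2(1+w(x))^2.$$
Then $u'(x)=2a^2x(1+w)(1+w+4v'(\tau))$. Also $\log u=\tau+O(1/\tau)$, so $Q(\log u)=Q(\tau)+O(\tau^{-3})$. Therefore
$$\frac{u'+2a^2x-f(u)}{2a^2x}=w^2+4v'+2Q(\tau)+O(\tau^{-3})=4\mathcal R[v]+O(\tau^{-3}).$$
For large $x$, the implied constant does not depend on $A$. Choose $A$ so that the right side is eventually at most $-\tau^{-3}$.

Set $T_j=e^{u(j)}$. For some $\xi_j\in(j,j+1)$ we have $\log(T_{j+1}/T_j)=u'(\xi_j)\sim2a^2j$. By (17), $f(u(j-2))=f(u(\xi_j))+O(1)$. Using (19),
$$\log\Big(j^52^{dj}H(T_{j-2})\frac{T_{j+1}}{T_j}\Big)\le u'(\xi_j)+2a^2\xi_j-f(u(\xi_j))+O(\log j)\le-\frac{cj}{(\log j)^3}+O(\log j).$$
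This tends to $-\infty$. Proposition 9 gives $\lambda_c>0$. ∎

*Proof of Theorem 2(b).* Suppose that $\Psi_Q=O(\bar F)$ and $\lambda_c>0$. We show that (3) is non-oscillatory. All statements below are for large $j$.

Take $t_j$ from Theorem 1 and put $u_j=\log t_j$, so that $u_j\to\infty$. By (2),
$$0<u_{j+1}-u_j\le f(u_j)-2a^2j+C\log j.$$
Put $y_j=\sqrt{u_j}/a$ and $Q_j=Q(\log u_j)$. Since $u_{j+1}-u_j\ge2a^2y_j(y_{j+1}-y_j)$,
$$0<y_{j+1}-y_j\le2-2Q_j-\frac{j-C'\log j}{y_j}. \tag{20}$$
Positivity of the right side gives $y_j\ge j/3$. The bound $y_{j+1}-y_j\le2$ gives $y_j\le3j$. Hence $Q_j\asymp(\log j)^{-2}$.

Write $y_j=j(1+w_j)$. Then (20) becomes
$$(j+1)(w_{j+1}-w_j)\le-\frac{w_j^2}{1+w_j}-2Q_j+O\Big(\frac{\log j}j\Big). \tag{21}$$
The last two terms have a negative sum. So the bounded sequence $w_j$ is eventually strictly decreasing. Its limit must be 0, because $\sum1/j=\infty$. Thus $w_j>0$, and (21) gives
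$$\frac1{w_{j+1}}-\frac1{w_j}\ge\frac{w_j-w_{j+1}}{w_j^2}\ge\frac1{3(j+1)}.$$
It follows that $w_j=O(1/\log j)$.

Let $w(x)$ be the linear interpolation of $(w_j)$. For $x\in(j,j+1)$ we have $0<w(x)\le w_j=O(1/\tau)$ and $\log u_j=\tau+O(1/\tau)$. Hence $Q_j=Q(\tau)+O(\tau^{-3})$, and (21) yields
$$xw'(x)\le-w(x)^2-2Q(\tau)+C\tau^{-3}.$$
The function $v(\tau)=w(x)/2$ is positive and locally Lipschitz, with $v'(\tau)=xw'(x)/4$. So $\mathcal R[v]\le C\tau^{-3}$ almost everywhere on a half-line. By Lemma 11(a), equation (3) is non-oscillatory. ∎
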